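\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Rmk}{Remark}

\newcommand{\ve}{\varepsilon}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}

\title[Short proofs for Rosen fractions]{Short proofs of the
transcendence criteria for Rosen continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{hyperref}

\begin{document}
\baselineskip=17pt

\begin{abstract}
We give short proofs of the two transcendence criteria of Bugeaud,
Hubert and Schmidt for Rosen continued fractions. Neither proof uses
the domination of traces in Hecke groups, and the second needs no
periodic approximants.
\end{abstract}

\maketitle

\section{Introduction}

The continued fractions of D.~Rosen \cite{R} have partial numerators
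$\pm1$ and partial denominators that are multiples of
$\lambda=2\cos\pi/m$. Throughout, the integer $m>3$ is fixed,
$K=\Q(\lambda)$, and $D=[K:\Q]$. The definitions are recalled in
Section~2.

Y.~Bugeaud, P.~Hubert and T.~A.~Schmidt \cite{BHS} found two ways to
recognize a transcendental number from its Rosen expansion. Both of
their proofs rest on the theorem that the trace of a hyperbolic element
of a Hecke group dominates its Galois conjugates, see \cite{CW},
\cite{SW}, \cite{BS}. The later extensions to Veech surfaces \cite{HS}
and to other triangle groups \cite{CS} take the same route, and we know
of no other proofs. Here we prove both criteria without that theorem.
The first concerns the growth of denominators.

\begin{Thm}[\cite{BHS}]\label{t:growth}
Let $\xi\notin K$ be a real number with an infinite Rosen expansion and
convergents $p_n/q_n$. If
\[
\limsup_{n\to\infty}\frac{\log\log q_n}{n}>\log(2D-1),
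\]
then $\xi$ is transcendental.
\end{Thm}

The second concerns repetitions. Write $|V|$ for the length of a finite
word $V$. If $V$ is nonempty and $w>0$ is real, then $V^w$ is the prefix
of $VVV\cdots$ of length $\lceil w|V|\rceil$.

\begin{Thm}[\cite{BHS}]\label{t:words}
Let $\xi$ have an infinite Rosen expansion with convergents $p_n/q_n$.
Put $b=\liminf q_n^{1/n}$ and $B=\limsup q_n^{1/n}$, and assume
$B<\infty$. Suppose that the sequence of partial quotients of $\xi$ has
prefixes $U_nV_n^{w_n}$, with $w_n>1$ and with lengths tending to
infinity, such that
\begin{equation}\label{eq:hyp}
\limsup_{n\to\infty}\frac{|U_n|+w_n|V_n|}{2|U_n|+|V_n|}
>\frac{3D}{2}\cdot\frac{\log B}{\log b}\,.
\end{equation}
Then either $\xi$ is transcendental, or its expansion is ultimately
periodic and $\xi$ is at most quadratic over $K$.
\end{Thm}

\noindent
Here $b>1$, by Lemma~\ref{l:approx}. That the lengths tend to infinity
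is tacit in the original statement and is used in its proof; it is
automatic if the pairs $(U_n,V_n)$ are distinct. The periodicity in the
conclusion is a small addition to \cite{BHS}.

\medskip

The point of our proof of Theorem~\ref{t:growth} is that a doubly
exponential rate of growth is unaffected by a simply exponential loss.
The triangle inequality bounds the conjugates of $p_n$ and $q_n$ by
$2\cdot 6^nq_n$. This is already enough to apply the Roth--LeVeque
theorem as in \cite{BHS}, so the Hecke group plays no role at all.

For Theorem~\ref{t:words} we follow one $2\times2$ determinant, whose
absolute value is constant along a repetition. Read at the end of the
repetition, it is very small. Read at the beginning, it is a linear form
with moderate integer coefficients in the $3D$ numbers $\lambda^i\xi^j$.
W.~M.~Schmidt's lower bound for a single linear form then finishes the
proof. This replaces the periodic approximants of \cite{BHS}, the
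estimate for their heights, and the appeal to a theorem of Evertse on
approximation by numbers of bounded degree over a number field. The
bound on the coefficients is elementary: each $|p_n|$ and $q_n$ is a sum
of lengths of sides and diagonals of a regular $m$-gon.

Several ingredients are borrowed. The determinant is the value at $\xi$
of the quadratic polynomial used for regular continued fractions in
\cite{AB05} and \cite{B13}. The corresponding quantity for cocompact
arithmetic groups, and its nonvanishing away from fixed points, appear in
\cite{MS}. The nonnegative matrices in the proof of Lemma~\ref{l:cone}
are standard in the study of Hecke groups, see \cite{T}, \cite{P}, and
are close to those used by Bogomolny and Schmit \cite{BS}. The product
formula \eqref{eq:product} is classical, see for instance \cite{St}.

\section{Background}

The constants implied by $\ll$, $\gg$ and $O(\cdot)$ may depend on $m$,
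on $\xi$ and on a parameter $\eta>0$, but on nothing else.

\subsection{Rosen fractions}
After translating by a multiple of $\lambda$, we may assume that
$x_0=\xi$ lies in $\mathbb I=[-\lambda/2,\lambda/2)$. Note that
$1<\lambda<2$. As long as $x_{n-1}\ne0$, there is exactly one way to
write
\begin{equation}\label{eq:step}
x_{n-1}=\frac{\ve_n}{r_n\lambda+x_n}\,,\qquad
\ve_n=\pm1,\quad r_n\in\Z_{\ge1},\quad x_n\in\mathbb I.
\end{equation}
The pairs $(\ve_n,r_n)$ are the {\em partial quotients} of $\xi$. We
consider only infinite expansions, so no $x_n$ vanishes. The
{\em convergents} $p_n/q_n$ are defined by
\[
M_n=\begin{pmatrix}p_{n-1}&p_n\\ q_{n-1}&q_n\end{pmatrix}
=\begin{pmatrix}0&\ve_1\\1&r_1\lambda\end{pmatrix}\cdots
\begin{pmatrix}0&\ve_n\\1&r_n\lambda\end{pmatrix},\qquad M_0=I.
\]
Thus $\det M_n=\pm1$, and $(p_n)$ and $(q_n)$ are solutions in
$\Z[\lambda]$ of
\begin{equation}\label{eq:rec}
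y_n=r_n\lambda\,y_{n-1}+\ve_n\,y_{n-2}\qquad(n\ge1).
\end{equation}
We quote just one fact about these fractions, namely that
\begin{equation}\label{eq:mono}
1=q_0\le q_1\le q_2\le\cdots .
\end{equation}
This goes back to Rosen \cite{R}; see also \cite{BKS}.

\subsection{The error of approximation}
Put $L_n=q_n\xi-p_n$ for $n\ge-1$. This is a third solution of
\eqref{eq:rec}. The following estimates are of a standard kind.

\begin{Lem}\label{l:approx}
For $n\ge0$ we have $L_n=-x_nL_{n-1}$. Moreover,
\[
0<|L_{n-1}|\ll\frac1{q_n}\,,\qquad
(2/\lambda)^n\le 2q_n\,,\qquad
r_1\cdots r_n\le 2^{n+1}q_n\,.
\]
\end{Lem}

\begin{proof}
We have $L_{-1}=-1$ and $L_0=x_0$. Inductively, \eqref{eq:rec} and
\eqref{eq:step} give
$L_n=(r_n\lambda-\ve_n/x_{n-1})L_{n-1}=-x_nL_{n-1}$. Since
$q_nL_{n-1}-q_{n-1}L_n=-\det M_n=\pm1$, it follows that
\[
\frac1{|x_0\cdots x_{n-1}|}=\frac1{|L_{n-1}|}=|q_n+x_nq_{n-1}|.
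\]
By \eqref{eq:mono}, the right side lies between $(1-\lambda/2)q_n$ and
$2q_n$. On the left, each factor $1/|x_{i-1}|=r_i\lambda+x_i$ is at
least $2/\lambda$, and also at least $r_i/2$.
\end{proof}

\subsection{Two results from Diophantine approximation}
The {\em height} $H(\alpha)$ of an algebraic number is the maximum of the
moduli of the coefficients of its minimal polynomial in $\Z[X]$. For
Theorem~\ref{t:growth} we use Roth's theorem over $K$, see Chapter~4 of
\cite{L} or Theorem~2.5 of \cite{B04}.

\begin{Thm}[Roth--LeVeque]\label{t:LeV}
Let $\xi\notin K$ be real algebraic and let $\eta>0$. Then
$|\xi-\alpha|\gg H(\alpha)^{-2-\eta}$ for all $\alpha\in K$.
\end{Thm}

For Theorem~\ref{t:words} we use instead the following result of
\cite{S70}; see also Chapter~VI, \S1 of \cite{S80}.

\begin{Thm}[W.~M.~Schmidt]\label{t:Sch}
Let $\theta_1,\dots,\theta_s$ be real algebraic numbers and let
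$\eta>0$. There is $c>0$ such that
\[
|n_1\theta_1+\cdots+n_s\theta_s|\ge
c\,\bigl(\max_i|n_i|\bigr)^{-(s-1+\eta)}
\]
for all integers $n_1,\dots,n_s$ for which the left side is not zero.
\end{Thm}

\noindent
The theorem is usually stated with $\theta_1=1$ and with the $\theta_i$
linearly independent over $\Q$. To obtain the form above, rewrite the sum
in a basis of $\Z\theta_1+\cdots+\Z\theta_s$, a free group of rank at
most $s$ under addition, and divide by the first basis element.

\section{Bounding the size of convergents}

The first lemma is all that Theorem~\ref{t:growth} requires.

\begin{Lem}\label{l:crude}
For $n\ge0$ we have $H(p_n/q_n)\le(4\cdot6^nq_n)^D$.
\end{Lem}

\begin{proof}
Let $\sigma$ run through the $D$ embeddings of $K$. As a sum of two roots
of unity, $\lambda$ is an algebraic integer with $|\sigma(\lambda)|\le2$.
Apply $\sigma$ to \eqref{eq:rec}. Since $2r_n+1\le3r_n$, induction and
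Lemma~\ref{l:approx} give
\[
\max\{|\sigma(p_n)|,|\sigma(q_n)|\}\le3^nr_1\cdots r_n\le2\cdot6^nq_n .
\]
The polynomial
$\prod_\sigma\bigl(\sigma(q_n)X-\sigma(p_n)\bigr)\in\Z[X]$ therefore has
Mahler measure at most $(2\cdot6^nq_n)^D$. The same is true of the
minimal polynomial of $p_n/q_n$, which divides it in $\Z[X]$. Finally,
the coefficients of a polynomial of degree at most $D$ are bounded by
$2^D$ times its Mahler measure.
\end{proof}

In Theorem~\ref{t:words} we cannot afford the factor $6^n$. We avoid it
by working with coordinates instead of conjugates. For $y\in\Z[\lambda]$,
let $\|y\|$ be the maximum of the moduli of the coordinates of $y$ in the
$\Z$-basis $1,\lambda,\dots,\lambda^{D-1}$. Put
\[
d_k=\frac{\sin(k\pi/m)}{\sin(\pi/m)}\,.
\]
Then $d_0=d_m=0$, $d_1=1$ and $d_{k+1}=\lambda d_k-d_{k-1}$, so that
$d_k\in\Z[\lambda]$. Also $d_k=d_{m-k}\ge1$ for $0<k<m$. Let $\cC$ be the
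set of linear combinations of $d_1,\dots,d_{m-1}$ with nonnegative
integer coefficients. An element $y$ of $\cC$ is a sum of at most $y$ of
these numbers, and hence
\begin{equation}\label{eq:norm}
\|y\|\ll|y|\qquad\text{for }y\in\pm\cC .
\end{equation}

\begin{Lem}\label{l:cone}
The set $\cC$ is closed under multiplication, and the entries of every
$M_n$ lie in $\pm\cC$.
\end{Lem}

\begin{proof}
As $d_k=d_{m-k}$, the first assertion follows from
\begin{equation}\label{eq:product}
d_jd_k=d_{k-j+1}+d_{k-j+3}+\cdots+d_{k+j-1}\qquad(1\le j\le k\le m/2).
\end{equation}
To check this, multiply by $2\sin^2(\pi/m)$ and use
$2\sin x\sin y=\cos(x-y)-\cos(x+y)$; the right side telescopes.

For the second assertion, let $G$ be the Hecke group, generated by
$R=\left(\begin{smallmatrix}\lambda&-1\\1&0\end{smallmatrix}\right)$ and
$S=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. By
induction,
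\[
R^k=\begin{pmatrix}d_{k+1}&-d_k\\ d_k&-d_{k-1}\end{pmatrix},
\qquad\text{so}\qquad
R^kS=\begin{pmatrix}d_k&d_{k+1}\\ d_{k-1}&d_k\end{pmatrix}.
\]
Since $R^m=S^2=-I$, every element of $G$ can be written as
\[
\pm S^{i}\,(R^{k_1}S)\cdots(R^{k_\ell}S)\,S^{j},\qquad
\ell\ge0,\quad 0<k_1,\dots,k_\ell<m .
\]
The factors in parentheses have entries in $\cC$, hence so does their
product. The outer factors only permute entries and change signs. Thus
all entries of elements of $G$ lie in $\pm\cC$.

Conjugation by $J=\operatorname{diag}(-1,1)$ inverts both $S$ and
$RS=\left(\begin{smallmatrix}1&\lambda\\0&1\end{smallmatrix}\right)$. So
$G\cup GJ$ is a group, again with all entries in $\pm\cC$. It contains
$\left(\begin{smallmatrix}0&-1\\1&r\lambda\end{smallmatrix}\right)
=S^{-1}(RS)^r$ and
$\left(\begin{smallmatrix}0&1\\1&r\lambda\end{smallmatrix}\right)
=SJ(RS)^r$, and therefore every $M_n$.
\end{proof}

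\begin{Rmk}
Although we do not need it, Lemma~\ref{l:cone} gives the inequality
$|\sigma(q_n)|\le q_n$ conjectured in Section~3 of \cite{BHS}. Indeed,
for $0<k<m$ the number $d_k$ is the modulus of a sum of $k$ consecutive
$m$th roots of unity, while $|\sigma(d_k)|$ is the modulus of a sum of
$k$ distinct ones. In any direction, the $k$ largest projections of
$m$th roots of unity come from consecutive roots. Hence
$|\sigma(d_k)|\le d_k$, and $|\sigma(y)|\le y$ for all $y\in\cC$.
\end{Rmk}

\section{Transcendence results}

\subsection{Growth of denominators: the proof of
Theorem~\ref{t:growth}}

\begin{proof}
Suppose that $\xi\notin K$ is algebraic. Let $\eta>0$ and
$a=D(2+\eta)-1$, so that $a>1$. Lemma~\ref{l:approx},
Theorem~\ref{t:LeV} and Lemma~\ref{l:crude} give
\[
\frac1{q_nq_{n+1}}\gg\Bigl|\xi-\frac{p_n}{q_n}\Bigr|
\gg(6^nq_n)^{-a-1}.
\]
Taking logarithms, we find a constant $C>0$ such that
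\[
\frac{\log q_{n+1}}{a^{n+1}}\le\frac{\log q_n}{a^{n}}+\frac{Cn}{a^{n}}
\qquad(n\ge1).
\]
As $\sum n/a^n$ converges, $\log q_n=O(a^n)$. Thus
$\limsup(\log\log q_n)/n\le\log a$. For small $\eta$ this contradicts
the hypothesis.
\end{proof}

\subsection{Repetitions: the proof of Theorem~\ref{t:words} and an
application}

\begin{proof}
Suppose first that $x_i=x_{i+k}$ for some $i\ge0$ and $k\ge1$. Then the
expansion is ultimately periodic. Let $p'_n/q'_n$ be the convergents of
$x=x_i$. Lemma~\ref{l:approx}, applied to $x$, gives
$q'_kx-p'_k=-x(q'_{k-1}x-p'_{k-1})$, where $q'_{k-1}\ge1$. So
$K(\xi)=K(x)$ has degree at most two over $K$, and we are done.

It remains to reach a contradiction when $\xi$ is algebraic and the $x_i$
are distinct. Fix $\eta$ with $0<\eta<b-1$. Let $UV^w$ be one of the
given prefixes, and put $u=|U|$, $v=|V|$ and $N=|UV^w|\ge u+wv$. For
$k\ge0$ consider
\[
W_k=\det\begin{pmatrix}L_{k-1}&L_k\\ L_{k+v-1}&L_{k+v}\end{pmatrix}
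=L_{k-1}L_{k+v-1}\,(x_k-x_{k+v})\ne0,
\]
where we have used Lemma~\ref{l:approx}. For $u<k\le N-v$ the partial
quotients of indices $k$ and $k+v$ agree. So \eqref{eq:rec} has the same
coefficients in both rows, and $W_k=-\ve_kW_{k-1}$. By
Lemma~\ref{l:approx} again,
\begin{equation}\label{eq:small}
0<|W_u|=|W_{N-v}|\ll\frac1{q_{N-v}\,q_N}\,.
\end{equation}

Now substitute $L_i=q_i\xi-p_i$ into the determinant $W_u$. We get
$W_u=A_0+A_1\xi+A_2\xi^2$, where each $A_j$ is a sum of at most four
terms $\pm yz$, with $y$ an entry of $M_u$ and $z$ an entry of $M_{u+v}$.
Since $|p_i|\le q_i|\xi|+|L_i|\le q_i+1$, we have
$|yz|\le4q_uq_{u+v}$. By Lemma~\ref{l:cone}, $yz\in\pm\cC$, so
\eqref{eq:norm} gives $\|A_j\|\ll q_uq_{u+v}$. In other words, $W_u$ is a
linear combination of the $3D$ real algebraic numbers
\[
\lambda^i\xi^j\qquad(0\le i<D,\ \ 0\le j\le2)
\]
with integer coefficients $O(q_uq_{u+v})$. Comparing
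Theorem~\ref{t:Sch} with \eqref{eq:small}, we obtain
\[
q_{N-v}\,q_N\ll(q_u\,q_{u+v})^{3D-1+\eta}.
\]

As $(b-\eta)^i\ll q_i\ll(B+\eta)^i$ for $i\ge0$, this yields
\[
(2N-v)\log(b-\eta)\le(3D-1+\eta)(2u+v)\log(B+\eta)+O(1).
\]
Along the given prefixes $2N-v\ge N\to\infty$, so the term $O(1)$ is
negligible against the left side. Passing to the limit and then letting
$\eta\to0$, we find
\[
\limsup\frac{2N-v}{2u+v}\le(3D-1)\,\frac{\log B}{\log b}\,.
\]
Finally, $2(u+wv)\le(2N-v)+(2u+v)$ and $b\le B$, whence
\[
\limsup\frac{u+wv}{2u+v}
\le\frac{3D-1}{2}\cdot\frac{\log B}{\log b}+\frac12
\le\frac{3D}{2}\cdot\frac{\log B}{\log b}\,.
\]
This contradicts \eqref{eq:hyp}.
\end{proof}

The application given in \cite{BHS} follows, with the quadratic case
excluded by the periodicity in our conclusion.

\begin{Cor}
Suppose that the Rosen partial quotients of $\xi$ form a Sturmian word
whose slope has unbounded regular partial quotients. Then $\xi$ is
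transcendental.
\end{Cor}

\begin{proof}
A Sturmian word is not ultimately periodic. It has only two letters, so
$B<\infty$ by \eqref{eq:rec}. Under the assumption on the slope, it has
prefixes $UV^w$ with $|UV^w|/|UV|$ arbitrarily large, by Proposition~11.1
of \cite{AB11} and its proof. The left side of \eqref{eq:hyp} can
therefore be made infinite.
\end{proof}

\end{document}
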